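\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Lag}{\mathscr{L}}
\newcommand{\dH}{d_{\mathrm{Hofer}}}
\DeclareMathOperator{\Ham}{Ham}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title{Hofer flats from a single intersection point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dawid showed that the Hamiltonian orbit of an end sphere of an $A_3$-configuration, in a Liouville domain with $2c_1=0$, contains an infinite-dimensional quasi-flat for the Hofer metric. We give a short proof that uses no gradings, index computations or Dehn twists. It also yields more. If two closed exact Lagrangians in any Liouville domain meet transversely in a single point, then $(\R^\infty,\|\cdot\|_\infty)$ embeds isometrically into the orbit of either one.
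\end{abstract}
\maketitle

\section{Introduction and main results}

The Hofer metric makes the orbit $\Lag(L)=\{\phi(L)\mid\phi\in\Ham_c(M)\}$ of a closed Lagrangian $L\subset M$ into a metric space. One measure of its size is which normed spaces embed into it isometrically (\emph{flats}) or quasi-isometrically (\emph{quasi-flats}). We consider the space $\R^\infty$ of finitely supported real sequences, with $d_\infty(v,w)=\|v-w\|_\infty$.

Three Lagrangian spheres $L_0,L_1,L_2$ form an \emph{$A_3$-configuration} if $L_0$ and $L_2$ are disjoint and each meets $L_1$ transversely in exactly one point. Dawid~\cite{Daw} found an infinite-dimensional quasi-flat in $\Lag(L_2)$ for such configurations. The purpose of this paper is to give a simpler proof of his theorem, in the following stronger form.

\begin{theorem}\label{thm:main}
Let $(M,\omega=d\lambda)$ be a Liouville domain. Let $L,N\subset M$ be closed connected exact Lagrangians that intersect transversely in exactly one point. Then there is a map $\Phi\colon\R^\infty\to\Lag(L)$ such that
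\[
\dH(\Phi(v),\Phi(w))=d_\infty(v,w)\qquad\text{for all }v,w\in\R^\infty .
\]
\end{theorem}

The choice $L=L_2$, $N=L_1$ gives the main theorem of~\cite{Daw}. The sphere $L_0$ and the condition on $c_1$ play no role.

\begin{corollary}[{\cite[Theorem 1.1]{Daw}}]\label{cor:A3}
If exact Lagrangian spheres $L_0,L_1,L_2$ form an $A_3$-configuration in a Liouville domain $M$ with $2c_1(M)=0$, then some map $\Phi\colon\R^\infty\to\Lag(L_2)$ satisfies
\[
\tfrac12\,d_\infty(v,w)\le\dH(\Phi(v),\Phi(w))\le 2\,d_\infty(v,w)\qquad\text{for all }v,w\in\R^\infty .
\]
\end{corollary}

As in~\cite{Daw}, the argument also has an absolute version.

\begin{corollary}\label{cor:ham}
Under the hypotheses of Theorem~\ref{thm:main}, the space $(\R^\infty,d_\infty)$ embeds isometrically into $(\Ham_c(M),\dH)$.
\end{corollary}

Several earlier results are close to ours. Zapolsky~\cite{Zap} obtained a $k$-dimensional quasi-flat in $\Lag(L)$ from $k$ disjoint Lagrangians, each meeting $L$ transversely once. Usher~\cite{Ush} used reparametrized geodesic flows to find infinite-dimensional quasi-flats in the orbits of certain cotangent fibers. Our flats, like Dawid's, consist of such flows. Dimitroglou Rizell~\cite{DR} showed that the spectral norm is unbounded on the orbit of an exact circle in the punctured torus.

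The closest work in method is that of Feng and Zhang~\cite{FZ}, which builds on Sun~\cite{Sun} and Gong~\cite{Gon}. They construct infinite-dimensional quasi-flats in $\Ham_c(M)$ when symplectic cohomology is nonzero. They do the same in the orbit of a Lagrangian with Legendrian boundary when its wrapped Floer cohomology is nonzero. Their scheme is to pass from heaviness of the skeleton to heaviness of a family of hypersurfaces around it, and we follow this scheme. Indeed, Lemma~\ref{lem:heavy} below is a heaviness statement, in the spirit of~\cite{EP,Kaw}, for the cosphere bundles of $N$. Our contribution is a direct proof of it for a closed Lagrangian $L$, with no wrapped Floer theory.

The proof in~\cite{Daw} pairs $L_2$ with the images of $L_0$ under high powers of Dehn twists. It requires gradings, the Maslov indices of all intersection points, a Floer homology computation of Frauenfelder and Schlenk~\cite{FS}, and a separate argument for surfaces. None of this is needed here. Besides $HF(L,L)$, the only Floer homology we use comes from a complex with one generator. The one standard tool that we use and~\cite{Daw} does not is the triangle inequality for spectral invariants. We do not revisit the results of~\cite{Daw} on boundary depth or on cotangent fibers.

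\subsection{Strategy of the proof}
Near $N$, we identify $M$ with $T^*N$ and $L$ with a fiber. Let $\ell$ be the spectral invariant of the unit of $HF(L,L)$. Everything follows once we know that a radial bump function of height $A$, supported near a level $\{|p|=r\}$, has $\ell\ge A$.

We obtain the bump from a plateau of height $A$ by digging a hole of depth $s$ around $N$, and letting $s$ grow to $A$. There is an exact graph over $N$ that stays within the plateau and meets $L$ only once, outside the hole. It shows that $\ell\ge A$ while the hole is shallow. The chords inside the hole have action below $A$ by a definite amount, and all other chords are independent of $s$. So $\ell$ cannot move as the hole deepens.

\subsection{Structure of the paper}
Section~\ref{sec:prelim} recalls standard facts about spectral invariants. Section~\ref{sec:setup} defines the Hamiltonians, and Section~\ref{sec:action} computes their actions. The lower bound for $\ell$ is proved in Section~\ref{sec:spectral}, and the theorem is deduced in Section~\ref{sec:flats}.

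\section{Preliminaries}\label{sec:prelim}

\subsection{Hamiltonians and action}
Throughout, $M$ is connected and has positive dimension. Hamiltonians $H\colon[0,1]\times M\to\R$ are compactly supported in the interior of $M$, and $\omega(X_H,\cdot)=-dH_t$. We write $\phi_H^t$ for the flow and $\phi_H$ for its time-one map. The Hamiltonians $F\#H$ and $\overline H=-H_t\circ\phi^t_H$ generate $\phi_F^t\phi_H^t$ and $(\phi_H^t)^{-1}$. We set
\[
\osc H=\int_0^1(\max H_t-\min H_t)\,dt,\qquad
\dH(L,L')=\inf\{\osc H\mid\phi_H(L)=L'\}.
\]
Similarly, $\dH(\phi,\psi)=\inf\{\osc H\mid \phi_H=\phi^{-1}\psi\}$. Both distances are $\Ham_c(M)$-invariant.

All Lagrangians are closed, connected, exact and contained in the interior of $M$. Each Lagrangian $L$ comes with a primitive $h_L$ of $\lambda|_L$. A \emph{chord} of $H$ from $L$ to $K$ is an orbit $x\colon[0,1]\to M$ with $x(0)\in L$ and $x(1)\in K$. Its action is
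\[
\mathcal A_H(x)=\int_0^1H_t(x(t))\,dt-\int_0^1x^*\lambda+h_K(x(1))-h_L(x(0)).
\]
The set of these actions is $\Spec(L,K;H)$. We abbreviate $\Spec(L,L;H)$ to $\Spec(H)$.

The function $S_H=\int_0^1(\lambda(X_H)-H_t)\circ\phi_H^t\,dt$ is the unique primitive of $\phi_H^*\lambda-\lambda$ that vanishes near $\partial M$. Let $L^H$ denote $\phi_H(L)$ with the primitive $(h_L+S_H)\circ\phi_H^{-1}$. The definition and the uniqueness of $S_H$ give
\begin{equation}\label{eq:transport}
\mathcal A_H(x)=h_K(x(1))-h_{L^H}(x(1)),\qquad L^{F\#H}=(L^H)^F .
\end{equation}

\subsection{Lagrangian Floer theory}
We use ungraded Floer homology $HF(L,K)$ over $\Z_2$, as in~\cite[Section 8]{Sei} and~\cite[Section 2.2]{BC}. If $\phi_H(L)\pitchfork K$, it is the homology of a complex generated by the chords of $H$. For a nonzero class $\alpha\in HF(L,K)$, the \emph{spectral invariant} $c(\alpha;H)$ is the least number $c$ such that $\alpha$ is represented by a sum of chords of action at most $c$. It extends to all $H$ by continuity. For the unit $e\in HF(L,L)\cong H_*(L;\Z_2)$ we write $\ell(H)=c(e;H)$.

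The following standard properties are all that we need.

\begin{theorem}\label{thm:standard}
Let $\alpha\in HF(L,K)$ be nonzero, and let $F,H$ be Hamiltonians.
\begin{enumerate}
\item[(S1)] \emph{Spectrality.} The set $\Spec(L,K;H)$ is nowhere dense and contains $c(\alpha;H)$.
\item[(S2)] \emph{Continuity.} $c(\alpha;H)-c(\alpha;F)\le\int_0^1\max_M(H_t-F_t)\,dt$.
\item[(S3)] \emph{Triangle inequality.} $c(\alpha;F\#H)\le c(\alpha;F)+\ell(H)$.
\end{enumerate}
\end{theorem}

See~\cite{Lec,LZ} for $K=L$ and~\cite[Section 2]{HLS} for pairs. The latter reference works in a closed manifold. In a Liouville domain the maximum principle keeps all curves away from the boundary and the proofs are the same; the filtered theory in this setting is described in~\cite[Section 2.2]{BC}.

To confirm the conventions in (S3), we recall its origin. For generic $F$ and $H$, counting holomorphic triangles defines a product
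\[
CF(L^{F\#H},L^F)\otimes CF(L^F,K)\longrightarrow CF(L^{F\#H},K),
\]
which sends $e\otimes\alpha$ to $\alpha$ in homology. By~\eqref{eq:transport}, $\phi_F$ identifies $CF(L^H,L)$ with the first factor and preserves actions. By Stokes' theorem, the area of a triangle is the sum of the two input actions minus the output action. Areas are nonnegative, which gives (S3).

We will use two consequences. The first is the familiar bound of the spectral distance by the Hofer distance, which goes back to~\cite{Lec} in this setting.

\begin{lemma}\label{lem:hofer}
For every $H$ we have $\ell(H)+\ell(\overline H)\le\dH(L,\phi_H(L))$.
\end{lemma}

\begin{proof}
Suppose $\phi_F(L)=\phi_H(L)$ and put $E=\overline F\#H$. Then $\phi_E(L)=L$. Since $L$ is connected, $L^E$ has primitive $h_L-\kappa$ for a constant $\kappa$. By~\eqref{eq:transport}, $L^{\overline E}$ has primitive $h_L+\kappa$, and so $\Spec(E)=\{\kappa\}$ and $\Spec(\overline E)=\{-\kappa\}$. Thus (S1) gives $\ell(E)+\ell(\overline E)=0$. It also gives $\ell(0)=0$. Now $H=F\#E$ and $\overline H=\overline E\#\overline F$, so (S3) and (S2) yield
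\[
\ell(H)+\ell(\overline H)\le\ell(F)+\ell(\overline F)\le\osc F.\qedhere
\]
\end{proof}

The second is a variant of the comparison inequality of~\cite[Section 1.2]{HLS}. Lagrangians that meet $L$ once serve a similar purpose in~\cite{Zap}.

\begin{lemma}\label{lem:test}
Suppose that $K$ meets $L$ transversely in a single point $z$. Let $H$ be an autonomous Hamiltonian whose only chord from $L$ to $K$ is the constant path at $z$. Then $\ell(H)\ge H(z)$.
\end{lemma}

\begin{proof}
The complex $CF(L,K)$ has one generator, so $HF(L,K)$ contains a nonzero class $\alpha$. By (S1),
\[
c(\alpha;0)=h_K(z)-h_L(z),\qquad c(\alpha;H)=H(z)+h_K(z)-h_L(z).
\]
Now apply (S3) with $F=0$.
\end{proof}

\section{Setup}\label{sec:setup}

Let $L$ and $N$ be as in Theorem~\ref{thm:main}, with $L\cap N=\{y\}$. Embed $N$ in a Euclidean space and give it the induced metric. Let $\rho>0$ be its injectivity radius. The inner product with a unit vector tangent to $N$ at $y$ defines a function $f\colon N\to\R$ with
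\begin{equation}\label{eq:f}
|df|\le1\ \text{ everywhere},\qquad |df_y|=1 .
\end{equation}

Weinstein's theorem, in its form for two transverse Lagrangians, identifies a neighborhood $U$ of $N$ with $\{|p|<R\}\subset T^*N$ so that $L\cap U$ is the fiber over $y$. The closed form $\lambda-p\,dq$ is exact on $N$, hence on $U$. After subtracting from $\lambda$ the differential of a cut-off primitive and decreasing $R$, we may assume that $\lambda=p\,dq$ on $U$. This affects neither $\omega$ nor the exactness of any Lagrangian. The primitive $h_L$ is then constant on the disk $L\cap U$.

Let $g\colon[0,R)\to\R$ be smooth, constant near $0$ and zero near $R$. We define $H_g=g(|p|)$ on $U$ and $H_g=0$ elsewhere, and write $\phi_g=\phi_{H_g}$. These Hamiltonians Poisson commute, so $\phi_{g_0}\phi_{g_1}=\phi_{g_0+g_1}$. Their flows preserve each level of $|p|$.

The proof rests on one family of such Hamiltonians. Given $A>0$ and radii $0<r_1<r_2<r_3<r_4<R$, choose smooth functions $a,b\colon[0,R)\to[0,1]$ such that
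\begin{itemize}
\item $a=1$ on $[0,r_3]$ and $a=0$ on $[r_4,R)$;
\item $b=1$ on $[0,r_1]$, $b'<0$ on $(r_1,r_2)$, and $b=0$ on $[r_2,R)$.
\end{itemize}
For $s\ge0$, set
\[
G_s=H_{Aa-sb}.
\]
Thus $G_0$ is a plateau of height $A$, and $G_s$ has a hole of depth $s$ around $N$. At $s=A$ we reach a bump: $0\le G_A\le A$, and $G_A$ is supported in $\{r_1\le|p|\le r_4\}$.

\section{Action computation}\label{sec:action}

On the level $\{|p|=r\}$ we have $\lambda(X_{H_g})=rg'(r)$, and the orbits of $H_g$ project to geodesics of speed $|g'(r)|$. Hence a chord $x$ from $L$ to $L$ on this level has action
\begin{equation}\label{eq:action}
\mathcal A_{H_g}(x)=g(r)-rg'(r).
\end{equation}
If $g'(r)\ne0$, then $x$ projects to a nonconstant geodesic from $y$ to $y$, and therefore $|g'(r)|\ge\rho$.

\begin{lemma}\label{lem:spectrum}
For $s>0$, every element of $\Spec(G_s)$ greater than $A-\min(s,r_1\rho)$ lies in $\Spec(G_0)$.
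\end{lemma}

\begin{proof}
A chord of $G_s$ in $\{|p|\le r_1\}$ is constant and has action $A-s$. On a level $r\in(r_1,r_2)$, the slope $-sb'(r)$ is positive. If this level contains a chord, the slope is at least $\rho$, and the action is at most $A-r_1\rho$ by~\eqref{eq:action}. Every other chord lies in the complement of $\{|p|<r_2\}$. There $G_s$ and $G_0$ agree together with their differentials, so it is a chord of $G_0$ with the same action.
\end{proof}

\section{Spectral invariants}\label{sec:spectral}

\begin{lemma}\label{lem:hole}
For all $s>0$ we have $\ell(G_s)\ge A$.
\end{lemma}

\begin{proof}
Let $I=\{s>0\mid\ell(G_s)\ge A\}$. The function $s\mapsto\ell(G_s)$ is continuous by (S2), so $I$ is closed in $(0,\infty)$. We show that it is also nonempty and open.

\smallskip
\emph{$I$ is nonempty.} Fix $r\in(r_2,r_3)$ and let $K\subset U$ be the graph of $r\,df$, which is an exact Lagrangian. By~\eqref{eq:f}, it lies in $\{|p|\le r\}$, and it meets $L$ transversely in the single point $z=r\,df_y$, where $|z|=r$.

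Any chord of $G_s$ from $L$ to $K$ lies on a level $|p|\le r$. On $\{r_2<|p|\le r\}$ we have $G_s=A$ and $dG_s=0$, so the only chord there is the constant path at $z$. The compact disk $D=L\cap\{|p|\le r_2\}$ is disjoint from $K$, and $\phi_{G_s}(D)=\phi_{H_{-b}}^{s}(D)$. For small $s$ this image is still disjoint from $K$, so there are no further chords. Lemma~\ref{lem:test} then gives $\ell(G_s)\ge G_s(z)=A$.

\smallskip
\emph{$I$ is open.} Let $s_0\in I$. By continuity, $\ell(G_s)>A-\min(s,r_1\rho)$ on an open interval around $s_0$. By (S1) and Lemma~\ref{lem:spectrum}, on this interval the continuous function $\ell(G_s)$ takes values in the nowhere dense set $\Spec(G_0)$. It is therefore constant there, and the interval lies in $I$.
\end{proof}

\begin{lemma}\label{lem:heavy}
For all $g\in C_c^\infty((0,R))$ we have $\ell(H_g)\ge\max g$.
\end{lemma}

\begin{proof}
Let $m<\max g$. Choose the radii $r_1<\dots<r_4$ so that $g\ge m$ on $[r_1,r_4]$. Choose $C>0$ such that $g\ge-C$ and $A:=m+C>0$. For these data, $G_A\le H_g+C$ on all of $M$. Lemma~\ref{lem:hole} and (S2) give
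\[
m+C=A\le\ell(G_A)\le\ell(H_g)+C .
\]
So $\ell(H_g)\ge m$ for every $m<\max g$.
\end{proof}

\section{Infinite-dimensional Hofer flats}\label{sec:flats}

We can now compute the Hofer distance exactly on the whole radial family. Write $\osc g=\max g-\min g$.

\begin{theorem}\label{thm:radial}
For all $g_0,g_1\in C_c^\infty((0,R))$,
\[
\dH(\phi_{g_0}(L),\phi_{g_1}(L))=\dH(\phi_{g_0},\phi_{g_1})=\osc(g_1-g_0).
\]
\end{theorem}

\begin{proof}
By invariance we may replace $(g_0,g_1)$ with $(0,g)$, where $g=g_1-g_0$. Note that $\overline{H_g}=H_{-g}$. Lemma~\ref{lem:heavy}, applied to $g$ and $-g$, and Lemma~\ref{lem:hofer} give
\[
\osc g\le\ell(H_g)+\ell(H_{-g})\le\dH(L,\phi_g(L))\le\dH(\mathrm{id},\phi_g)\le\osc H_g=\osc g.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:ham}]
Choose functions $u_1,u_2,\dots\in C_c^\infty((0,R))$ with pairwise disjoint supports and with $\max u_i=\frac12$, $\min u_i=-\frac12$. For $v\in\R^\infty$, the finite sum $g_v=\sum_iv_iu_i$ depends linearly on $v$ and satisfies $\osc g_v=\|v\|_\infty$. By Theorem~\ref{thm:radial}, the maps $v\mapsto\phi_{g_v}$ and $\Phi(v)=\phi_{g_v}(L)$ are isometric embeddings.
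\end{proof}

\end{document}
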